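\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newenvironment{remark}
  {\refstepcounter{subsection}\medbreak\noindent{\bf Remark \thesubsection\ }}
  {\par\medbreak}
\newenvironment{question}
  {\refstepcounter{subsection}\medbreak\noindent{\bf Question \thesubsection\ }}
  {\par\medbreak}
\newenvironment{proof}
  {\medbreak\noindent{\it Proof:\ }}
  {\hfill$\blacksquare$\par\medbreak}

\newcommand{\NN}{\mathbf{N}}
\newcommand{\dn}{\mathord\downarrow}
\newcommand{\sdn}{\mathord\Downarrow}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\bd}{\mathrm{bd}}

\title{Codimension and decidable maximal logics\\ with the disjunction property}
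\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a decidable intermediate logic which is maximal among those with
the disjunction property. This answers a question of Chagrov and
Zakharyaschev, for which the classical candidate, Medvedev's logic, has
recently been ruled out. The construction can be read in terms of the filtration by
codimension introduced by Darni\`ere and Junker. We build a Kripke frame in
which the points of large height lie above all the small points formed from
the same atoms. This condition forces maximality, and it also yields a
computable bound on the codimension of every refutable formula. By varying the
meaning of ``small'' we obtain a maximal logic with the finite model property
in every Turing degree. As an application, intuitionistic logic is the
intersection of the decidable maximal logics with the disjunction property.
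\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{{\bf MSC 2020:} 03B55, 03B25, 06D20}}

\section{Introduction}

We construct a family of intermediate logics which have the disjunction
property and lose it in every proper consistent extension. Logics of this kind
will be called {\bf maximal}. The members of the family are indexed by
numerical functions, and each of them is decidable as soon as its index is
computable.

Kreisel and Putnam \cite{KP} showed that the disjunction property does not
characterise the intuitionistic propositional calculus IPC. By Zorn's lemma
every intermediate logic with this property lies in a maximal one. Medvedev's
logic of finite problems is maximal (Levin \cite{Lev}, Maksimova \cite{Mak}).
Kirk \cite{Kirk} proved that there is more than one maximal logic, and Chagrov
\cite{Cha} and Ferrari and Miglioli \cite{FM93} proved that there are continuum
many. Further families are described in \cite{FM95}. Chagrov and Zakharyaschev
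ask whether some maximal logic is decidable, and whether some is finitely
axiomatizable (see \cite[chapter~15]{CZ} and the survey \cite{CZ91}). The
natural candidate was Medvedev's logic. But it is not finitely axiomatizable
\cite{MSS}, and Almeida and Knudstorp \cite{AK} proved in 2026 that it is
undecidable. To our knowledge no maximal logic has so far been shown to be
decidable, or even recursively axiomatizable.

Height in our frames corresponds to the codimension of Darni\`ere and Junker \cite{DJ}. They
filter a co-Heyting algebra by the ideals of elements of codimension at least
$d$, and regard the elements of large codimension as close to $0$. In a
finitely generated algebra the quotients by these ideals are finite. A variety
has the finite model property exactly when the resulting topology is Hausdorff
on its free algebras, so that it can be studied one finite level at a time. We
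similarly {\em build} a logic level by level, requiring that each
level be entirely visible from all sufficiently high ones. An extension which
loses a single point then loses all the high points formed from the same atoms,
and this is incompatible with the disjunction property.

In section~\ref{se:regular} we describe a universal frame $U$. In
section~\ref{se:recurrent} we cut out of it a frame $W_g$ for every
{\bf gauge} $g$, that is every nondecreasing unbounded function from
$\{2,3,\dots\}$ to $\NN$ such that $1\le g(n)\le n/2$. The logic $L_g$ of this
frame has the finite model property by construction. In
sections~\ref{se:max}, \ref{se:bound} and \ref{se:degrees} we prove in turn:
\begin{enumerate}
\item $L_g$ is maximal.
\item A formula which is not in $L_g$ has a finite countermodel whose size is
  bounded computably from $g$ and the length of the formula.
\item $L_g$ has the Turing degree of $g$, determines $g$, and is not finitely
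  axiomatizable.
\end{enumerate}
Taking $g(n)=\lfloor n/2\rfloor$ gives an explicit decidable maximal logic,
which settles the first question of Chagrov and Zakharyaschev. The second one
is not settled here. In the appendix we explain why it is a strengthening of
the first.

\begin{remark}
Several ingredients are borrowed. The frame $U$ and the formulas of
lemma~\ref{le:definable} are the versions for negated variables of the usual
universal models and de~Jongh formulas \cite{Bel,CZ}; see also \cite{GQ}. The
role of negated variables in maximality proofs goes back to
\cite{Lev,Mak,MMOQU} and is exploited systematically in \cite{FM95}. The
condition defining $W_g$ is modelled on uniform recurrence in symbolic
dynamics, where a subshift is minimal when all its long words contain all its
short words. What is new is the frame $W_g$ and the replacement argument of
section~\ref{se:bound}.
\end{remark}

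\begin{remark}
As in \cite{DJ}, truth in our Kripke models is inherited {\em downwards}. This
reverses the most common convention, but it makes the codimension a height.
\end{remark}

\section{Prerequisites}\label{se:prereq}

\paragraph{Intermediate logics.}
An {\bf intermediate logic} is a set of propositional formulas which contains
IPC, is closed under modus ponens and substitution, and does not contain
$\bot$. It has the {\bf disjunction property} if it contains $\varphi$ or
$\psi$ whenever it contains $\varphi\vee\psi$.

\paragraph{Frames.}
For a point $x$ of an ordered set we write $x\dn=\{y: y\le x\}$ and
$x\sdn=\{y:y<x\}$. For a subset $S$ we let $S\dn$ be the union of the sets
$x\dn$ with $x\in S$. A {\bf frame} is a nonempty ordered set in which every
$x\dn$ is finite. The {\bf height} $\hgt x$ is the greatest $h$ such that there
is a chain $x_0<\dots<x_h=x$.

A {\bf valuation} assigns a decreasing subset to each variable. Truth is
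defined as usual, with $x\Vdash\alpha\to\beta$ if and only if every $y\le x$
satisfying $\alpha$ satisfies $\beta$. A formula is {\bf refutable at $x$} if
it is false at $x$ for some valuation. This depends only on $x\dn$. The
formulas which are refutable at no point of a frame $P$ form an intermediate
logic $\Log P$ with the finite model property.

A {\bf morphism} of frames is a map $f$ such that $f(x\dn)=f(x)\dn$ for every
$x$. It preserves the order. If a valuation is pulled back along $f$, then $x$
and $f(x)$ satisfy the same formulas. We will also need the following standard
variant.

\begin{lemma}\label{le:selection}
Let $\Sigma$ be a set of formulas closed under subformulas, and let
$\pi:P\to Q$ be an order preserving map of frames. Fix a valuation on $Q$ and
pull it back to $P$. Assume that whenever $x\in P$ and
$\alpha\to\beta\in\Sigma$ is false at $\pi(x)$, there is $y\le x$ such that
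$\pi(y)\Vdash\alpha$ and $\pi(y)\nVdash\beta$. Then $x$ and $\pi(x)$ satisfy
the same formulas of $\Sigma$, for every $x\in P$.
\end{lemma}

\begin{proof}
By induction on the formula. An implication true at $\pi(x)$ is true at $x$
because $\pi$ preserves the order. One which is false at $\pi(x)$ is false at
$x$ by the assumption. The other cases are immediate.
\end{proof}

\paragraph{Codimension.}
The increasing subsets of a frame $P$ form a co-Heyting algebra $A(P)$. The set
of points where a formula is false under a given valuation is one of its
elements. By \cite[section~3]{DJ} the {\bf codimension} of a nonempty
$a\in A(P)$ is the least height of a point of $a$, and the reader may take this
as a definition. The elements of codimension at least $d$ are those contained in
$\varepsilon_d=\{x:\hgt x\ge d\}$. They form a basis of neighbourhoods of $0$
for a Hausdorff topology. The corresponding quotients of $A(P)$ are finite when
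$P$ has finitely many points of each height. The codimension of a formula in
$P$ is the least height of a point at which it is refutable, so $\Log P$ is the
set of formulas of infinite codimension.

The codimension is controlled by the familiar formulas of bounded depth, which
are dual to the terms $P_h$ of \cite{DJ}:
\[
  \bd_0=\bot,\qquad \bd_{h+1}=q_{h+1}\vee(q_{h+1}\to\bd_h).
\]

\begin{lemma}\label{le:bd}
The formula $\bd_h$ has codimension at least $h$ in every frame. It belongs to
no intermediate logic with the disjunction property.
\end{lemma}

\begin{proof}
Both statements are clear for $h=0$. If $\bd_{h+1}$ is false at $x$, then
$q_{h+1}$ is false at $x$, and there is $y\le x$ where $q_{h+1}$ is true and
$\bd_h$ is false. So $y<x$, and the first statement follows by induction.

If an intermediate logic with the disjunction property contains $\bd_{h+1}$,
then it contains $q_{h+1}\to\bd_h$, since it contains no variable. Substituting
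$\top$ for $q_{h+1}$ we see that it contains $\bd_h$.
\end{proof}

\section{The universal regular frame}\label{se:regular}

In this section we describe a frame whose points are determined by the way in
which they are built from minimal points.

Let $U_0=\NN$, with no two elements comparable. We call these points
{\bf atoms}. We obtain $U_{h+1}$ from $U_h$ by adding a point $[S]$, with
$[S]\sdn=S\dn$, for every finite antichain $S\subseteq U_h$ which has at least
two elements and has not been used before. The union of the $U_h$ is a frame
$U$.

For a finite nonempty $S\subseteq U$ let $\langle S\rangle$ be the greatest
element of $S$ if there is one. Otherwise let $\langle S\rangle=[S']$, where
$S'$ is the set of maximal elements of $S$. In both cases:
\begin{equation}\label{eq:sum}
  \langle S\rangle\dn=\{\langle S\rangle\}\cup S\dn,\qquad
  \hgt\langle S\rangle\le 1+\max_{x\in S}\hgt x .
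\end{equation}
Every point $x$ which is not an atom is equal to $\langle x\sdn\rangle$.

The {\bf support} $\supp x$ is the set of atoms below $x$. The support of
$\langle S\rangle$ is the union of the supports of the elements of $S$. The
{\bf weight} of $x$ is
\[
  w(x)=\max(\hgt x,\,|\supp x|).
\]
It is a nondecreasing function of $x$. For a finite set $X$ of atoms, let
$U(X)$ be the decreasing set of points whose support is contained in $X$. By
induction it has finitely many points of each height. Note that $U(\{a\})=\{a\}$,
and that $U(\{a,b\})$ consists of $a$, $b$ and $[\{a,b\}]$. Hence the points of
weight $1$ are the atoms, and a point of weight at least $3$ has at least three
atoms in its support.

\begin{lemma}\label{le:functor}
Every map $f:\NN\to\NN$ extends to a unique morphism $f_*:U\to U$. Moreover:
\begin{enumerate}
\item $\supp f_*(x)=f(\supp x)$ and $w(f_*(x))\le w(x)$;
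\item $(f\circ f')_*=f_*\circ f'_*$;
\item if $f$ is the identity on $\supp x$, then $f_*(x)=x$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x$ not an atom define inductively $f_*(x)=\langle D\rangle$, where
$D=f_*(x\sdn)$. By induction $D$ is decreasing, so (\ref{eq:sum}) gives
$f_*(x)\dn=f_*(x\dn)$.

This is the only possible choice. Indeed a value $z$ must satisfy
$z\dn=\{z\}\cup D$. So either $z$ is the greatest element of $D$, or $z\sdn=D$,
and in both cases $z=\langle D\rangle$.

Uniqueness gives the second point. The third point, the formula for the
support and the inequality $\hgt f_*(x)\le\hgt x$ follow by induction on
$\hgt x$.
\end{proof}

In particular every permutation of the atoms induces an automorphism of $U$.

We now turn to the formulas which describe $U$. Fix $n\ge0$, let
$X_n=\{0,\dots,n\}$, and put:
\[
  e_i=\neg\neg p_i\wedge\bigwedge_{j<i}\neg p_j\quad(i<n),\qquad
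  e_n=\bigwedge_{j<n}\neg p_j .
\]
An {\bf $n$-regular formula} is one built from $e_0,\dots,e_n$ and the
constants by means of the connectives. The {\bf standard valuation} on $U(X_n)$
makes $p_j$ true exactly at the atom $j$, for $j<n$. Then $e_i$ is true exactly
at the atom $i$, for $i\le n$. On $U(X_n)$, $n$-regular formulas will always be
evaluated in this way.

\begin{lemma}\label{le:colouring}
Let $P$ be a decreasing subset of $U$ containing all the atoms, with an
arbitrary valuation. Each atom $a$ satisfies $e_i$ for exactly one $i=c(a)$. An
$n$-regular formula is true at $x\in P$ if and only if it is true at $c_*(x)$
in $U(X_n)$.
\end{lemma}

\begin{proof}
The first statement holds because truth at a minimal point is classical. Since
$e_i$ is a conjunction of negations, it is true at $x$ if and only if it is
true at every atom below $x$. This means that $c(\supp x)=\{i\}$, that is
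$c_*(x)=i$. The result follows because $c_*:P\to U(X_n)$ is a morphism.
\end{proof}

\begin{lemma}\label{le:definable}
For every $y\in U(X_n)$ one can compute $n$-regular formulas $\delta_y$ and
$\chi_y$ such that for all $x\in U(X_n)$:
\[
  x\Vdash\delta_y\iff x\le y,\qquad x\nVdash\chi_y\iff y\le x .
\]
\end{lemma}

\begin{proof}
For an atom $i$ take $\delta_i=e_i$ and $\chi_i=\neg e_i$. For $y=[S]$ take:
\[
  \delta_y=\bigvee_{u\in S}\chi_u\to\bigvee_{u\in S}\delta_u,\qquad
  \chi_y=\delta_y\to\bigvee_{u\in S}\delta_u .
\]
By induction, $\delta_y$ is true at $x$ if and only if every $z\le x$ is in
$S\dn$ or is above all the elements of $S$. This is the case if $x\le y$.

Conversely, assume that $x\Vdash\delta_y$ and $x\nleq y$. Let $z\le x$ be
minimal such that $z\nleq y$. Then $z\notin S\dn$, so
$S\subseteq z\sdn\subseteq y\dn$. Hence $z\sdn$ is $S\dn$ or $y\dn$. In the
first case $z=y$, a contradiction. The second case is impossible, because no
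set $z\sdn$ in $U$ has a greatest element.

Finally $\chi_y$ is false at $x$ if and only if some $z\le x$ lies in
$y\dn\setminus S\dn=\{y\}$.
\end{proof}

\section{Recurrent points}\label{se:recurrent}

From now on $g$ is a gauge. We define a set $W=W_g$ of points of $U$, called
{\bf recurrent}, as follows. A point $x$ is in $W$ if and only if every
$z\le x$ which is not an atom satisfies:
\begin{equation}\label{eq:rec}
  \text{for all } y\in W,\quad
  \supp y\subseteq\supp z\ \text{ and }\ w(y)\le g(w(z))
  \ \Longrightarrow\ y\le z .
\end{equation}
This is a definition by induction on $w(x)$, because
$g(w(z))<w(z)\le w(x)$. The set $W$ is decreasing and contains the atoms. Its
points of weight at most $N$ depend only on the values of $g$ up to $N$. We
put $W(X)=W\cap U(X)$ and
\[
  L_g=\Log W_g .
\]
If $S\subseteq W$ is finite and $\langle S\rangle\notin S$, then by
(\ref{eq:sum}) it suffices to check (\ref{eq:rec}) for $z=\langle S\rangle$ in
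order to prove that $\langle S\rangle\in W$. We will use this repeatedly.

\begin{remark}\label{re:just-infinite}
Condition (\ref{eq:rec}) has a simple meaning in the topology of \cite{DJ}. Let
$X$ be a finite nonempty set of atoms, and let $\rho\in A(W(X))$ be the set of
points whose support is $X$. Then every nonzero $a\in A(W(X))$ contains
$\rho\cap\varepsilon_d$ for some $d$. Indeed it suffices to pick $y\in a$ and
$d$ such that $g(d)\ge w(y)$. So every nonzero ideal contains all the elements
below $\rho$ which are close enough to $0$. In section~\ref{se:max} we express
this by formulas of $L_g$.
\end{remark}

\begin{lemma}\label{le:stable}
$f_*(W)\subseteq W$ for every $f:\NN\to\NN$.
\end{lemma}

\begin{proof}
We prove by induction on $w(x)$ that if $x\in W$ then $f_*(x)\in W$ for all
$f$. Let $z'\le f_*(x)$ be a point which is not an atom. Then $z'=f_*(z)$ for
some $z\le x$, and $z$ is not an atom. Let $y'\in W$ be such that
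$\supp y'\subseteq\supp z'$ and $w(y')\le g(w(z'))$.

Since $\supp z'=f(\supp z)$, there is $f':\NN\to\NN$ which maps $\supp y'$ into
$\supp z$ and such that $f\circ f'$ is the identity on $\supp y'$. Put
$y=f'_*(y')$. By lemma~\ref{le:functor}:
\[
  w(y)\le w(y')\le g(w(z'))\le g(w(z))<w(x).
\]
So $y\in W$ by the induction hypothesis applied to $y'$, and $y\le z$ by
(\ref{eq:rec}). Therefore $y'=f_*(y)\le f_*(z)=z'$.
\end{proof}

\begin{lemma}\label{le:directed}
Any two points of $W$ have an upper bound in $W$.
\end{lemma}

\begin{proof}
Let $X$ be the union of their supports, and let $h\ge|X|$ be a bound for their
heights. Let $S$ be the finite set of points of $W(X)$ of height at most $h$.
Then $w(\langle S\rangle)\le h+1$, and every point of $W(X)$ of weight at most
$h$ belongs to $S$. So $\langle S\rangle\in W$.
\end{proof}

The next lemma shows that (\ref{eq:rec}) leaves plenty of room on each level.
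It is here that the bound $g(n)\le n/2$ first matters.

\begin{lemma}\label{le:wide}
Let $X$ be a set of three atoms and $h\ge1$. Then $W(X)$ has at least $h+3$
points of height $h$.
\end{lemma}

\begin{proof}
Since $g(2)=g(3)=1$, condition (\ref{eq:rec}) holds for every $z$ of weight $2$
or $3$. So the four points of height $1$ in $U(X)$ are recurrent.

Assume that $W(X)$ has $k\ge h+3$ points of height $h$. Let $S$ be a set of at
least two of them, and let $B$ be the set of points of $W(X)$ of height less
than $h$. The point $z=\langle S\cup B\rangle$ has height $h+1$, and $S$ is the
set of points of height $h$ below it. If $h=1$ then $w(z)=3$, so $z\in W$. If
$h\ge2$ then $g(w(z))\le(h+1)/2<h$. So every $y$ to which (\ref{eq:rec})
applies is in $B$, and again $z\in W$. This gives $2^k-k-1\ge k+1$ points of
height $h+1$.
\end{proof}

\section{Maximality}\label{se:max}

In this section we prove that $L_g$ is maximal. The idea is that a new axiom
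would kill a nonzero element, hence by remark~\ref{re:just-infinite} would
bound the height of the points with full support.

\begin{proposition}\label{pr:dp}
$L_g$ has the disjunction property.
\end{proposition}

\begin{proof}
Let $\varphi$ and $\psi$ be refutable at $x\in W$ and $y\in W$ respectively. By
lemma~\ref{le:stable} we may move $y$ by a permutation of the atoms, and so
assume that the supports of $x$ and $y$ are disjoint. Then $x\dn$ and $y\dn$
are disjoint. Hence a single valuation makes $\varphi$ false at $x$ and $\psi$
false at $y$. It makes $\varphi\vee\psi$ false at the upper bound given by
lemma~\ref{le:directed}.
\end{proof}

\begin{proposition}\label{pr:axiom}
Let $\theta$ be an $n$-regular formula which is false at a point $y\in W(X_n)$
for the standard valuation. Let $h\ge2$ be such that $g(h)\ge w(y)$. Then $L_g$
contains the formula
\[
  \theta\to\bd_h\vee\neg e_0\vee\dots\vee\neg e_n .
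\]
\end{proposition}

\begin{proof}
Fix a valuation on $W$, and let $c$ be as in lemma~\ref{le:colouring}. Let
$z\in W$ be a point where the right hand side is false. We have to show that
$\theta$ is false at $z$.

By lemma~\ref{le:bd}, $w(z)\ge\hgt z\ge h$. Since every $\neg e_i$ is false at
$z$, we have $c(\supp z)=X_n$. So there is $f:\NN\to\NN$ which maps $X_n$ into
$\supp z$ and such that $c\circ f$ is the identity on $X_n$. The point $f_*(y)$
is recurrent by lemma~\ref{le:stable}. Its support is contained in $\supp z$,
and its weight is at most $g(h)\le g(w(z))$. Hence $f_*(y)\le z$ by
(\ref{eq:rec}).

Now $c_*(f_*(y))=y$. By lemma~\ref{le:colouring}, $\theta$ is false at
$f_*(y)$, and therefore at $z$.
\end{proof}

\begin{theorem}\label{th:max}
For every gauge $g$, the logic $L_g$ is maximal.
\end{theorem}

\begin{proof}
By proposition~\ref{pr:dp} it remains to consider an intermediate logic
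$L\supseteq L_g$ with the disjunction property. Assume that there is a formula
$\varphi\in L\setminus L_g$. It is false at some $y\in W$ for some valuation.
Choose $n$ such that $y\in W(X_n)$. Substitute for each variable $q$ of
$\varphi$ the formula
\[
  \bigvee\{\delta_z: z\le y,\ z\Vdash q\}.
\]
The result $\theta$ is $n$-regular and belongs to $L$. By
lemma~\ref{le:definable} it is false at $y$ for the standard valuation.

Since $g$ is unbounded, proposition~\ref{pr:axiom} applies for some $h$, and so
$L$ contains $\bd_h\vee\neg e_0\vee\dots\vee\neg e_n$. Hence $L$ contains one
of the disjuncts. It does not contain $\bd_h$, by lemma~\ref{le:bd}. It does
not contain $\neg e_i$ either, because a suitable substitution of constants for
the variables makes $\neg e_i$ equivalent to $\bot$. This is a contradiction.
\end{proof}

\section{Bounding the codimension}\label{se:bound}

By definition, a formula outside $L_g$ has finite codimension in $W$. We prove
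in this section that its codimension, and the number of atoms needed to refute
it, can be bounded in advance. This is an effective form of the Hausdorff
property.

Given $m\ge1$, put $s=(m+1)^m$ and define:
\[
  n_0=1,\qquad h_j=s(n_j+3),\qquad n_{j+1}=\min\{N: g(N)\ge h_j\}.
\]
Since $g(N)\le N/2$ we have $n_{j+1}\ge2h_j>n_j$. Finally let
$N_g(m)=n_{s+1}$.

\begin{theorem}\label{th:bound}
Let $\varphi\notin L_g$ be a formula with $m$ subformulas. Then $\varphi$ is
refutable at a point of $W_g$ of weight at most $N_g(m)$.
\end{theorem}

Let us first indicate the plan. A refutation of $\varphi$ needs at most $s$
witnesses. Their weights must avoid a long interval, and we replace the
witnesses above this interval by points just inside it. The difficulty is that
distinct witnesses must remain distinct points of $U$, and must not collide
with the points that (\ref{eq:rec}) obliges us to keep. Lemma~\ref{le:wide}
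provides markers which prevent both accidents.

\begin{proof}
Fix a valuation on $W$ and a point $x\in W$ at which $\varphi$ is false. Let
$\Sigma$ be the set of subformulas of $\varphi$.

\medskip\noindent{\it Witnesses.}
We build a rooted tree $T$, with a point $x_t\le x$ for each node $t$. The root
$r$ has $x_r=x$. Suppose that $\alpha\to\beta\in\Sigma$ and that both
$\alpha\to\beta$ and $\alpha$ are false at $x_t$. Then we give $t$ a child $u$,
where $x_u<x_t$ is a point at which $\alpha$ is true and $\beta$ is false.

Each node has at most $m$ children. More formulas of $\Sigma$ are true at $x_u$
than at $x_t$, so the depth of $T$ is at most $m$. Hence
$|T|\le1+m+\dots+m^m\le s$. In what follows every node is counted among its own
descendants.

\medskip\noindent{\it The gap.}
The open intervals $(n_j,n_{j+1})$, for $0\le j\le s$, are pairwise disjoint.
So one of them contains none of the weights $w(x_t)$. Fix such a $j$, and write
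$n=n_j$ and $h=h_j$. Note that $h\ge4s$ and $h>n$.

Call $t$ {\bf light} if $w(x_t)\le n$, and {\bf heavy} if
$w(x_t)\ge n_{j+1}$. The parent of a heavy node is heavy. If $r$ is light there
is nothing to prove, so we assume that it is heavy. For a heavy node $t$ we
have $g(w(x_t))\ge h$, so (\ref{eq:rec}) gives:
\begin{equation}\label{eq:heavy}
  y\in W(\supp x_t)\ \text{ and }\ w(y)\le h\ \Longrightarrow\ y\le x_t .
\end{equation}

\medskip\noindent{\it Markers.}
For a light node $t$ put $Z_t=\supp x_t$. For a heavy node $t$ let $Z_t$ be a
set of three atoms in $\supp x_t$. This is possible because $w(x_t)\ge3$. Let
$Y_t$ be the union of the sets $Z_u$ over all descendants $u$ of $t$. Then
$Y_t\subseteq\supp x_t$ and $|Y_t|\le s(n+3)=h$.

By lemma~\ref{le:wide}, for each heavy $t$ the set $W(Z_t)$ has more than $2s$
points of height $h$. So we can choose successively, for the heavy nodes $t$,
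{\em pairwise disjoint} sets $M_t$, each consisting of two points of $W(Z_t)$
of height $h$. These points have weight $h$. We also put:
\[
  B_t=\{y\in W(Y_t): w(y)<h\}.
\]
This finite set contains the atoms of $Y_t$, and it contains $x_u$ for every
light child $u$ of $t$. By (\ref{eq:heavy}), $B_t\cup M_t\subseteq x_t\dn$.

Let $T_t$ be the set of heavy descendants of a heavy node $t$, and put:
\[
  K_t=\bigcup_{u\in T_t}(B_u\cup M_u)\dn .
\]
This is a decreasing subset of $x_t\dn$. All its points have height at most
$h$, and those of height $h$ are exactly the elements of the sets $M_u$ with
$u\in T_t$.

\medskip\noindent{\it Replacement.}
Working from the leaves of $T$ towards the root, we define for every heavy $t$:
\[
  x'_t=\big\langle\, B_t\cup M_t\cup
       \{x'_u: u\text{ is a heavy child of }t\}\,\big\rangle .
\]
We claim that:
\begin{enumerate}
\item[(a)] $x'_t\dn=K_t\cup\{x'_u:u\in T_t\}$ and $\supp x'_t=Y_t$;
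\item[(b)] $h<\hgt x'_t\le h+|T_t|$;
\item[(c)] $x'_t\in W$.
\end{enumerate}
Assume this for the heavy children of $t$. The first part of (a) follows from
(\ref{eq:sum}). The second part holds because $B_t$ contains the atoms of
$Y_t$, and all the points used have their support in $Y_t$.

The lower bound in (b) holds because $x'_t$ is above two distinct points of
height $h$. The upper bound follows from (\ref{eq:sum}), since
$|T_u|\le|T_t|-1$ for every heavy child $u$.

By (a) and (b) we have $w(x'_t)\le h+s$, hence
\[
  g(w(x'_t))\le(h+s)/2<h .
\]
So every $y\in W(Y_t)$ of weight at most $g(w(x'_t))$ belongs to $B_t$, and is
below $x'_t$. Since $x'_t$ is formed from points of $W$, this proves (c).

By (b) no $x'_t$ belongs to $K_r$. By (a) and (b), the set of points of height
$h$ below $x'_t$ is $\bigcup_{u\in T_t}M_u$. As the $M_u$ are disjoint and
nonempty, this set determines $T_t$, hence $t$. So the points $x'_t$ are
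pairwise distinct. We can therefore define a map $\pi:x'_r\dn\to W$ by:
\[
  \pi(y)=y\quad(y\in K_r),\qquad \pi(x'_t)=x_t\quad(t\text{ heavy}).
\]

\medskip\noindent{\it Conclusion.}
We check the hypotheses of lemma~\ref{le:selection}. The map $\pi$ is the
identity on the decreasing set $K_r$, so there is nothing to check at the
points of $K_r$. Consider a point $x'_t$. By (a), a point below it is either in
$K_t\subseteq x_t\dn$, or is $x'_u$ for some $u\in T_t$, in which case
$x_u\le x_t$. So $\pi$ preserves the order.

Now let $\alpha\to\beta\in\Sigma$ be false at $x_t$. Then $\beta$ is false at
$x_t$, so if $\alpha$ is true at $x_t$ we can take $y=x'_t$. Otherwise $t$ has
a child $u$ such that $x_u\Vdash\alpha$ and $x_u\nVdash\beta$. We take $y=x'_u$
if $u$ is heavy, and $y=x_u\in B_t$ if $u$ is light. In both cases $y\le x'_t$
and $\pi(y)=x_u$.

By lemma~\ref{le:selection}, $\varphi$ is refutable at $x'_r$. This point is
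recurrent, and its weight is at most $h+s\le2h\le n_{j+1}\le N_g(m)$.
\end{proof}

\begin{corollary}\label{co:relative}
$L_g$ is decidable relative to $g$.
\end{corollary}

\begin{proof}
Given $\varphi$ with $m$ subformulas, compute $N=N_g(m)$. Up to a permutation
of the atoms, every point of weight at most $N$ lies in $U(X_N)$. There are
finitely many points of weight at most $N$ in $U(X_N)$, and they can be listed.
Condition (\ref{eq:rec}) for one of them refers only to others in the list, so
we can determine which ones are recurrent. It remains to test $\varphi$ on the
finite frame $x\dn$ for each of these points $x$.
\end{proof}

Together with theorem~\ref{th:max} this gives our main result.

\begin{theorem}\label{th:main}
There is a decidable intermediate logic which is maximal among those with the
disjunction property. The logic $L_g$ is one for every computable gauge $g$.
\end{theorem}

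\begin{remark}
For $g(n)=\lfloor n/2\rfloor$ we have $n_{j+1}=2s(n_j+3)$, hence
$N_g(m)\le4(2s+1)^{s+1}$. The decision procedure for this logic is thus
primitive recursive.
\end{remark}

\section{Degrees and axiomatizations}\label{se:degrees}

We now examine how $L_g$ depends on $g$.

\begin{proposition}\label{pr:recover}
There is an algorithm, independent of $g$, which computes $g$ from an oracle
for $L_g$. In particular distinct gauges give distinct logics.
\end{proposition}

\begin{proof}
We first check that for $x\in U(X_n)$:
\[
  x\in W\iff\chi_x\notin L_g .
\]
If $x\in W$, then $\chi_x$ is false at $x$ for the standard valuation.
Conversely let $\chi_x$ be false at $z\in W$ for some valuation. By
lemmas~\ref{le:colouring} and \ref{le:definable} we have $x\le c_*(z)$, and
$c_*(z)\in W$ by lemma~\ref{le:stable}. So $W$ is computable from $L_g$.

Now let $X$ be a set of $n\ge2$ atoms and let $1\le k\le n/2$. Put:
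\[
  S=\{y\in W(X): w(y)\le k\},\qquad z_k=\langle S\rangle .
\]
The point $z_k$ has support $X$ and height at most $k+1\le n$. So $w(z_k)=n$
and $z_k\sdn=S$. If $g(n)\le k$, then $z_k\in W$.

If $g(n)>k$, then $n\ge4$ and $W(X)$ contains a point $y$ of weight $k+1$. For
$k=1$ take a point formed from two atoms, and for $k\ge2$ use
lemma~\ref{le:wide}. Since $k<w(y)\le g(n)<n$, this point is not below $z_k$,
so $z_k\notin W$.

Hence $g(n)$ is the least $k$ such that $z_k\in W$.
\end{proof}

\begin{theorem}
Every Turing degree contains a maximal logic with the finite model property.
\end{theorem}

\begin{proof}
By corollary~\ref{co:relative} and proposition~\ref{pr:recover}, $L_g$ has the
degree of $g$. Given a set $A$ of positive integers, let $g(4k)=k$ for
$k\in A$, and let $g(n)=\lfloor n/4\rfloor+1$ for all other $n\ge2$. This is a
gauge, and it has the degree of $A$.
\end{proof}

\begin{corollary}
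IPC is the intersection of the decidable maximal logics.
\end{corollary}

\begin{proof}
A formula $\varphi\notin{\rm IPC}$ is refutable at the root of a finite tree
\cite[chapter~2]{CZ}. By duplicating subtrees we may assume that every node
which is not a leaf has at least two children. Label the leaves by distinct
atoms, and label every other node by $[S]$, where $S$ is the set of labels of
its children. This identifies the tree with $x\dn$ for some $x\in U$.

Choose a computable gauge $g$ which is equal to $1$ up to $w(x)$. Then
(\ref{eq:rec}) holds for all the points below $x$ which are not atoms. So
$x\in W_g$ and $\varphi\notin L_g$.
\end{proof}

\begin{proposition}
No logic $L_g$ is finitely axiomatizable.
\end{proposition}

\begin{proof}
Assume that $L_g$ is axiomatized over IPC by a formula $\varphi$ with $m$
subformulas, and let $N=N_g(m)$. Let $n$ be the least integer such that
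$g(n)>g(N)$. Define a gauge $g'$ by $g'(n)=g(N)$ and $g'=g$ elsewhere.

The two gauges agree up to $N$. So $N_{g'}(m)=N$, and $W_g$ and $W_{g'}$ have
the same points of weight at most $N$. Theorem~\ref{th:bound}, applied to $g'$,
then shows that $\varphi\in L_{g'}$. Hence $L_g\subseteq L_{g'}$, and the two
logics are equal by theorem~\ref{th:max}. This contradicts
proposition~\ref{pr:recover}.
\end{proof}

\section{Appendix}

The following observation is probably folklore. It shows that the second
question of Chagrov and Zakharyaschev asks for more than the first, and that
the first could not have been answered halfway by a recursive axiomatization.

\begin{proposition}
Every recursively axiomatizable maximal logic $L$ is decidable.
\end{proposition}

\begin{proof}
Introduce a classical propositional letter $t_\psi$ for every formula $\psi$.
Given $\varphi$, let $\Gamma_\varphi$ consist of $t_\varphi$, $\neg t_\bot$,
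the letters $t_\psi$ for $\psi\in L$, and all the formulas
\[
  t_\psi\wedge t_{\psi\to\chi}\to t_\chi,\qquad
  t_\psi\to t_{\sigma(\psi)},\qquad
  t_{\psi\vee\chi}\to t_\psi\vee t_\chi ,
\]
where $\sigma$ ranges over substitutions. The classical models of
$\Gamma_\varphi$ correspond to the intermediate logics with the disjunction
property which contain $L$ and $\varphi$. By maximality, $\varphi\notin L$ if
and only if $\Gamma_\varphi$ has no model.

The set $\Gamma_\varphi$ is recursively enumerable, uniformly in $\varphi$. By
compactness the complement of $L$ is therefore recursively enumerable. So is
$L$, and the result follows.
\end{proof}

Our construction says nothing about maximal logics outside the family $(L_g)$,
so the following remains open.

\begin{question}
Is there a finitely axiomatizable maximal logic?
\end{question}

Every intermediate logic with the disjunction property is PSPACE-hard
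\cite[chapter~18]{CZ}. The procedure of corollary~\ref{co:relative} is very far
from this lower bound.

\begin{question}
Is there a maximal logic in PSPACE?
\end{question}

\end{document}
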